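\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\cs}{\mathit{cs}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hol}{\operatorname{Hol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Wh}{\operatorname{Wh}}

\begin{document}

\title[An area inequality]{An area inequality for filtered instanton Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57R58, Secondary 57Q60, 58J28, 57K31}
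\keywords{Homology cobordism group, instanton Floer homology, Chern-Simons functional, definite 4-manifold}

\begin{abstract}
We strengthen the negative definite cobordism inequality for the invariants $r_s$ of Nozaki, Sato and Taniguchi. If a framed link in one end of the cobordism bounds disks, then both the value of $r_s$ and the parameter $s$ gain a term which is an area computed from the $\SU(2)$-representations of the link group. The constant in front of the area is optimal. We also bound the finite values of $r_s$ linearly by the volume of any metric of bounded geometry, and show that linear growth occurs. As an application, we prove that the filtration $\{\Theta^3_{\z,r}\}$ of the homology cobordism group never stabilizes. In fact, there is a constant $C$ such that $\Theta^3_{\z,r}/\Theta^3_{\z,Cr}$ contains $\z^\infty$ for every $r>0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
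\tableofcontents

\section{Introduction}

The energy of instantons has been used to study the homology cobordism group $\Theta^3_\z$ since Fintushel-Stern \cite{FS90} and Furuta \cite{Fu90} proved that this group has infinite rank. Daemi \cite{D20} and Nozaki-Sato-Taniguchi \cite{NST} turned their method into real-valued invariants $\Gamma_Y(k)$ and $r_s(Y)$. The theory has since been developed for knots \cite{DISST, IPT26}, and Mares-Nozaki-Taniguchi \cite{MNT26} recently proved that graph homology 3-spheres do not generate $\Theta^3_\z$.

Many applications of these invariants rest on the fact that a simply connected negative definite cobordism changes them strictly. This fact is proved by a compactness argument, which does not say how large the change is. In this paper, we give an explicit lower bound for the change. Because the bound is explicit, it can be added up along arbitrarily long sequences of cobordisms.

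\subsection{The area inequality}

For an oriented homology 3-sphere $Y$ and $s\in[-\infty,0]$, the invariant $r_s(Y)$ lies in $(0,\infty]$ and is non-increasing in $s$. The main theorem of \cite{NST} asserts, among other things, that a negative definite cobordism $W$ with $\partial W=Y_1\amalg -Y_2$ gives
\begin{equation}\label{old}
r_s(Y_1)\geq r_s(Y_2),
\end{equation}
with strict inequality if $W$ is simply connected and $r_s(Y_1)<\infty$. It also asserts that the finite values of $r_s(Y)$ are critical values of the Chern-Simons functional. The set of critical values is invariant under integer translations, so the last statement gives no upper bound.

To state our result, write $|g|\in[0,\pi]$ for the number such that $g\in\SU(2)$ has eigenvalues $e^{\pm i|g|}$. Let $\gamma=\bigcup_i\gamma_i$ be a framed link in $Y$ with exterior $E$, meridians $\mu_i$ and framing curves $\lambda_i$. For a representation $\rho\colon\pi_1(E)\to\SU(2)$, set
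\[
m(\rho):=\max_i|\rho(\mu_i)|,\qquad \ell(\rho):=\max_i|\rho(\lambda_i)|.
\]
The representations with $m(\rho)=0$ are those of $\pi_1(Y)$. Put
\[
w(t):=\min\{m(\rho)\mid \ell(\rho)=t\},\qquad
\tau:=\min\{\ell(\rho)\mid \rho\text{ is non-trivial},\ m(\rho)=0\},
\]
where the minimum of the empty set is taken to be $\pi$, and define
\[
\Area(Y,\gamma):=\frac{1}{2\pi^2}\int_0^\tau w(t)\,dt .
\]
For a knot, the integral is the area of a region in the pillowcase which the representations of the knot group do not enter. We have $\Area(Y,\gamma)>0$ if and only if no non-trivial representation of $\pi_1(Y)$ kills all the $\gamma_i$.

Our main theorem is the following.

\begin{thm}\label{main}
For every $s\in[-\infty,0]$, the invariant $r_s$ has the following properties.
\begin{enumerate}
\item Let $W$ be a negative definite cobordism with $\partial W=Y_1\amalg-Y_2$. Suppose that a framed link $\gamma\subset Y_1$ bounds disjoint smoothly embedded disks in $W$ which induce its framing. Then, for $\alpha=\Area(Y_1,\gamma)$,
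\[
r_{\min\{s+\alpha,\,0\}}(Y_1)\ \geq\ r_s(Y_2)+\alpha .
\]
In particular, $r_s(Y_1)\geq r_s(Y_2)+\alpha$.
\item Every framed link $\gamma\subset Y$ satisfies $r_s(Y)\geq\Area(Y,\gamma)$.
\item There is a universal constant $C_0$ such that, if $r_s(Y)<\infty$, then
\[
r_s(Y)\leq C_0\vol(Y,g)
\]
for every metric $g$ with sectional curvature in $[-1,1]$ and injectivity radius at least $1$.
\end{enumerate}
Moreover, \textup{(1)} and \textup{(2)} become false if $1/2\pi^2$ is replaced by a larger constant, and \textup{(3)} becomes false if the volume is replaced by a sublinear function of the volume.
\end{thm}

The gain in (1) depends only on the framed link, and not on the rest of $W$ or on $Y_2$. The theorem contains the strict form of \eqref{old}, and it still gives information when $r_s(Y_1)=\infty$. As in \cite{NST}, let $s_\infty(Y):=\sup\{s\mid r_s(Y)=\infty\}$.

\begin{cor}\label{strict}
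If $W$ is a simply connected negative definite cobordism with $\partial W=Y_1\amalg-Y_2$, then the inequality in Theorem~\ref{main}\textup{(1)} holds for some $\alpha>0$ and all $s$. In particular, $s_\infty(Y_1)>s_\infty(Y_2)$ whenever $-\infty<s_\infty(Y_2)<0$.
\end{cor}

The closest earlier results are due to Daemi \cite[Theorems 2 and 3]{D20}. Through the equality $r_{-\infty}(Y)=\Gamma_{-Y}(1)$ of \cite[Theorem 1.2]{NST}, they give inequalities of the same form as (1) and (2) at $s=-\infty$, with constants defined by moduli spaces of instantons. Theorem~\ref{main} replaces these constants by a quantity which is read off from a fundamental group.

The relation between Chern-Simons values and areas in the pillowcase goes back to Kirk-Klassen \cite{KK90}. Our proof uses a degeneration of the metric, in the spirit of the adiabatic limit of Dostoglou-Salamon \cite{DS94}, and an averaged holonomy of the kind used by Floer and Braam-Donaldson \cite{BD95}. It does not require a description of the limiting moduli spaces. Part (3) adapts the idea behind the Cheeger-Gromov bound for $\rho$-invariants \cite{CG85}. For geometric bounds on monopole Floer invariants, see Lin \cite{Lin22}.

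\subsection{Topological applications}

\subsubsection{Large values of $r_s$}
Let $\Wh(K)$ be the positively clasped untwisted Whitehead double of a knot $K$, and let $T$ be the right-handed trefoil.

\begin{thm}\label{growth}
For every knot $K$, every $n\geq2$ and every $s\in[-\infty,0]$,
\[
r_s\big(S^3_1(\Wh^n(K))\big)\geq 2^{-17}(n-2).
\]
Moreover, there is a constant $C_1$ such that $r_s\big(S^3_1(\Wh^n(T))\big)\leq C_1n$ for all such $n$ and $s$.
\end{thm}

The idea of using uniform estimates along a repeated piece of a manifold is due to Taubes \cite{Ta87}; see also Kato's work on Casson handles \cite{Ka08}. Here the uniformity comes from Theorem~\ref{main}(1).

\subsubsection{Subquotients of the filtration}
Nozaki, Sato and Taniguchi introduced the subgroups
\[
\Theta^3_{\z,r}:=\{[Y]\in\Theta^3_\z\mid \min\{r_0(Y),r_0(-Y)\}\geq r\},\qquad r\in[0,\infty].
\]
They proved that $\Theta^3_\z/\Theta^3_{\z,r}$ contains $\z^\infty$ for $r>0$, using Seifert manifolds whose values of $r_0$ tend to zero. They then asked which subquotients are infinitely generated \cite[Theorem 1.14 and Question 1.15]{NST}. We have not found a result in the literature which excludes even the possibility that $\Theta^3_{\z,r}=\Theta^3_{\z,\infty}$ for all large $r$. The next theorem answers their question up to a multiplicative constant.

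\begin{thm}\label{subquotient}
There is a constant $C$ such that $\Theta^3_{\z,r}/\Theta^3_{\z,r'}$ contains $\z^\infty$ whenever $0<r<r'\leq\infty$ and
\[
r'\geq Cr\qquad\text{or}\qquad \frac1r-\frac1{r'}\geq288 .
\]
Moreover, for each $\varepsilon>0$, the group $\Theta^3_{\z,r}/\Theta^3_{\z,r+\varepsilon}$ contains $\z^\infty$ for all $r$ in a subset of $(0,\infty)$ of positive lower density.
\end{thm}

This falls short of a complete answer, and we leave the following question open.

\begin{ques}
Does $\Theta^3_{\z,r}/\Theta^3_{\z,r'}$ contain $\z^\infty$ for all $r<r'$?
\end{ques}

\subsubsection{Definite boundings}
If $Y$ bounds a definite 4-manifold with non-diagonalizable intersection form, then its Fr{\o}yshov invariant $h(Y)$ is non-zero \cite{Fr02}. The converse fails even for homology 3-spheres which bound definite 4-manifolds.

\begin{cor}\label{diagonal}
For $n\geq2^{17}$, the manifold $Y=S^3_1(\Wh^n(T))$ bounds a definite $4$-manifold and has $h(Y)\neq0$, but every definite $4$-manifold bounded by $Y$ has diagonalizable intersection form.
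\end{cor}

\subsection*{Organization}
Section~\ref{sec:review} collects the facts we need about $r_s$. In Section~\ref{sec:area}, we prove parts (1) and (2) of Theorem~\ref{main} and the optimality of the constant. Part (3) is proved in Section~\ref{sec:upper}. Section~\ref{sec:app} contains the applications and the optimality of (3).

\section{Review of the invariants $r_s$}\label{sec:review}

All manifolds are smooth, compact and oriented, and cobordisms are connected. We use rational coefficients. References for this section are \cite[Sections 2 and 3]{NST} and \cite{Do02}.

\subsection{The definition}
Let $Y$ be a homology 3-sphere with a Riemannian metric, and let $\theta$ be the product $\SU(2)$-connection. We write
\[
\cs(B)=\frac1{8\pi^2}\int_Y\Tr\Big(B\wedge dB+\frac23B\wedge B\wedge B\Big).
\]
For a non-degenerate regular holonomy perturbation $\p$, let $\cs_\p$ be the perturbed functional, with $\cs_\p(\theta)=0$. The group $CI_i(Y)$ is spanned by its irreducible critical points of Floer index $i\in\z$, modulo gauge transformations of degree zero. A gauge transformation which raises $\cs_\p$ by $1$ raises the index by $8$. Counting downward gradient lines gives the differential $\partial$, and counting those which end at $\theta$ gives a cocycle $\theta_Y\colon CI_1(Y)\to\q$.

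The perturbation can be chosen arbitrarily small. We use the following standard facts; see \cite[Section 5.5]{Do02}, \cite{SW08} and \cite[Section 2]{D20}. As $\p\to0$ with the metric fixed, the function $\cs_\p-\cs$, the $L^2$-norm of its gradient and the $L^2$-operator norm of its Hessian tend to zero uniformly. In addition, irreducible critical points subconverge in $C^0$, modulo gauge, to flat connections. These limits are non-trivial, because $\theta$ is non-degenerate.

Suppose that $s\in[-\infty,0)$ and $r\in(0,\infty)$ are not critical values of $\cs$. By a \emph{primitive on $[s,r]$} we mean a linear map $\psi\colon CI_0(Y)\to\q$ such that, for generators $a$ and $b$,
\begin{equation}\label{primitive}
\psi(b)=0\ \text{ if }\cs_\p(b)<s,\qquad
\theta_Y(a)=\psi(\partial a)\ \text{ if }\cs_\p(a)<r .
\end{equation}
Since $\cs_\p$ decreases along gradient lines, a primitive exists exactly when the class $[\theta_Y^{[s,r]}]$ of \cite{NST} vanishes. This condition is independent of the metric and of the sufficiently small perturbation, and $r_s(Y)$ is the supremum of the numbers $r$ for which it holds. For every $s\in(-\infty,0]$, critical or not, the conventions of \cite{NST} give
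\begin{equation}\label{left}
r_s(Y)=r_{s'}(Y)\quad\text{for all $s'<s$ sufficiently close to $s$.}
\end{equation}

\subsection{Cobordism maps}
Let $W$ be negative definite, with $b_1(W)=0$ and $\partial W=Y_1\amalg-Y_2$. Choose any metric on $W$ which is a product near the boundary, and attach cylindrical ends. Let $M(a,W,b)$ be the moduli space of perturbed instantons with limits $a$ on $Y_1$ and $b$ on $Y_2$. The perturbing term on $W$ can be taken uniformly small in $L^2$, together with the perturbations $\p_1,\p_2$ on the ends.

The zero-dimensional moduli spaces define a chain map $CW\colon CI_*(Y_1)\to CI_*(Y_2)$ and a cochain $n_W\colon CI_0(Y_1)\to\q$, given by $n_W(b)=\#M(b,W,\theta)$. By \cite[Section 2.5]{NST},
\begin{equation}\label{identity}
|H_1(W;\z)|\cdot\theta_{Y_1}=\theta_{Y_2}\circ CW-n_W\circ\partial .
\end{equation}

\subsection{Known properties}
We will use the following results of \cite{NST}.
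\begin{itemize}
\item[(P1)] If $Y$ bounds a negative definite 4-manifold, then $r_s(Y)=\infty$. In particular, $r_s(-S^3_{1/k}(K))=\infty$ for every knot $K$ and every $k\geq1$.
\item[(P2)] If $h(Y)<0$, then $r_s(Y)<\infty$ \cite[Corollary 1.3]{NST}.
\item[(P3)] For $k\geq1$, the manifold $S^3_{1/k}(T)=-\Sigma(2,3,6k-1)$ has $r_s=\frac1{24(6k-1)}$ for all $s$ \cite[Corollary 1.4]{NST}.
\item[(P4)] Suppose that $\infty>r_0(Z_0)>r_0(Z_1)>\cdots$ and that $r_0(-Z_j)=\infty$ for all $j$. If $n_k>0$, then $r_0(\sum_{j\leq k}n_j[Z_j])=r_0(Z_k)$ \cite[Theorem 5.4]{NST}.
\end{itemize}

\section{The area inequality}\label{sec:area}

We give $\su$ the norm $|X|^2=-\frac12\Tr X^2$. Then $\SU(2)$ is the unit 3-sphere and $|g|$ is the distance from $g$ to $1$. Thus $|\cdot|$ is subadditive, and invariant under conjugation and inversion.

Fix a framed link $\gamma\subset Y$. The representation space of $\pi_1(E)$ is compact, so $w$ is lower semicontinuous. The trivial representation of $\pi_1(Y)$ is isolated, so the minimum defining $\tau$ exists. Since $w>0$ on $(0,\tau)$, the area is positive exactly when $\tau>0$, as claimed in the introduction.

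\subsection{A holonomy function}
Our aim is to construct a function $f$ of a connection such that the gradient of $\cs$ is almost bounded below by $w(f)\,|df|/2\pi^2$.

We use two elementary estimates, obtained by differentiating the equation of parallel transport. For connections $B,B'$, a loop $c$, and a homotopy $H$ between loops $c_0$ and $c_1$,
\begin{align}
\big|\,|\hol_c(B)|-|\hol_c(B')|\,\big|&\leq\int_c|B-B'|,\label{H1}\\
\big|\,|\hol_{c_0}(B)|-|\hol_{c_1}(B)|\,\big|&\leq\int_{S^1\times[0,1]}|H^*F(B)|.\label{H2}
\end{align}

Identify a tubular neighborhood $N_i$ of $\gamma_i$ with $S^1\times D^2$ by the framing. Here $S^1=\R/\z$ has coordinate $\vartheta$, and $D^2$ is a flat round disk of area $1$ with coordinate $z=(x,y)$. Fix a metric on $Y$ which equals $d\vartheta^2+|dz|^2$ on each $N_i$.

For $k\geq1$, choose a smooth function $\varphi_k\colon D^2\to[1/k,1]$ which equals $1$ near $\partial D^2$ and $1/k$ on a disk of area $1/2$. Let $g_k$ be the metric which equals $\varphi_k^2\,d\vartheta^2+|dz|^2$ on each $N_i$ and is unchanged on $E$. We write $\|\cdot\|$ for its $L^2$-norm, and put
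\[
I_k:=\int_{D^2}\varphi_k^{-1}\,dz\geq\frac k2,\qquad d\nu_k:=I_k^{-1}\varphi_k^{-1}\,dz .
\]
Then $\nu_k$ is a probability measure with density at most $2$. Define gauge invariant functions
\[
f_{k,i}(B):=\int_{D^2}|\hol_{S^1\times\{z\}}(B|_{N_i})|\,d\nu_k(z),\qquad f_k:=\max_if_{k,i}.
\]
If $B$ is flat with holonomy $\rho$, then $f_k(B)=\ell(\rho)$.

For a 1-form $b$ and a 2-form $F$, we have
\begin{align}
\|b\|^2&\geq\int_{N_i}\varphi_k^{-1}|b_\vartheta|^2\,d\vartheta\,dz,\label{norm1}\\
\|F\|^2&\geq\int_{N_i}\Big(\varphi_k^{-1}\big(|F_{\vartheta x}|^2+|F_{\vartheta y}|^2\big)+\varphi_k|F_{xy}|^2\Big)\,d\vartheta\,dz.\label{norm2}
\end{align}
By \eqref{H1}, \eqref{norm1} and the Cauchy-Schwarz inequality,
\begin{equation}\label{Lip}
|f_k(B)-f_k(B')|\leq I_k^{-1/2}\|B-B'\|.
\end{equation}
In the next lemma, $I_k$ appears with exactly the power needed to cancel the one in \eqref{Lip}.

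\begin{lem}\label{gradient}
Let $u\colon[0,\pi]\to\R$ be continuous with $u<w$. If $k$ is sufficiently large, then every $C^1$-connection $B$ on $Y$ satisfies
\[
I_k^{1/2}\|F(B)\|\geq u(f_k(B)).
\]
\end{lem}

\begin{proof}
Otherwise, for a sequence of integers $k\to\infty$, there are connections $B_k$ with
\[
I_k^{1/2}\|F(B_k)\|<u(f_k(B_k))<\pi .
\]
In particular, $\|F(B_k)\|\to0$. We may assume that $f_k(B_k)$ converges to some $t$.

The metric on $E$ is independent of $k$. By Uhlenbeck's weak compactness theorem \cite{Uh82, We04}, after gauge transformations and passing to a subsequence, $B_k|_E$ converges weakly in $L^2_1$ to a flat connection. Let $\rho$ be its holonomy. The restrictions to the tori $\partial N_i$ converge strongly in $L^2$. Hence, by \eqref{H1}, the mean of $|\hol(B_k)|$ over the meridians $\{\vartheta\}\times\partial D^2$ tends to $|\rho(\mu_i)|$, and its mean over the loops $S^1\times\{z\}$ with $z\in\partial D^2$ tends to $|\rho(\lambda_i)|$.

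By \eqref{H2} and \eqref{norm2}, the first mean is at most
\[
\int_{N_i}|F(B_k)_{xy}|\,d\vartheta\,dz\leq I_k^{1/2}\|F(B_k)\|.
\]
Therefore $m(\rho)\leq u(t)$.

Next, consider the Lipschitz function $L_k(z)=|\hol_{S^1\times\{z\}}(B_k|_{N_i})|$ on $D^2$. By \eqref{H2}, \eqref{norm2} and $\varphi_k\leq1$,
\[
\int_{D^2}|\nabla L_k|^2\,dz\leq\|F(B_k)\|^2\to0 .
\]
The Poincar\'e and trace inequalities show that the difference between $L_k$ and its mean over $\partial D^2$ tends to zero in $L^2(D^2)$. Since the densities of the measures $\nu_k$ are bounded, $f_{k,i}(B_k)\to|\rho(\lambda_i)|$ for each $i$. Thus $\ell(\rho)=t$, and we obtain $w(t)\leq m(\rho)\leq u(t)$. This is a contradiction.
\end{proof}

The disks in the cobordism enter only through the following lemma.

\begin{lem}\label{handle}
Let $W$ and $\gamma$ be as in Theorem~\ref{main}\textup{(1)}. For every $k$ and $\varepsilon>0$, there is a metric on $W$, which is a product near $\partial W$ and restricts to $g_k$ on $Y_1$, such that every connection $A$ on $W$ satisfies
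\[
f_k(A|_{Y_1})\leq\varepsilon\|F(A)\|_{L^2(W)}.
\]
\end{lem}

\begin{proof}
The disks induce the framing, so they have disjoint neighborhoods $\Delta_i\times D^2$ with $\partial\Delta_i\times D^2=N_i$, compatible with the product structure of $N_i$ and with a collar of $Y_1$. Choose a metric which has the required form near $\partial W$ and the form $q_z\oplus|dz|^2$ on $\Delta_i\times D^2$, where $q_z$ is a family of metrics on $\Delta_i$.

Now replace $q_z$ by $\chi^2q_z$, where $\chi\colon\Delta_i\times D^2\to(0,1]$ is smooth and equals $1$ near the boundary. Let $F_\Delta$ be the component of $F(A)$ tangent to $\Delta_i$. Applying \eqref{H2} to the disks $\Delta_i\times\{z\}$, and computing in the original metric, we get
\[
f_{k,i}(A|_{Y_1})\leq2\int_{\Delta_i\times D^2}|F_\Delta|
\leq2\Big(\int\chi^2\Big)^{1/2}\Big(\int\chi^{-2}|F_\Delta|^2\Big)^{1/2}.
\]
The last factor is the $L^2$-norm of $F_\Delta$ in the new metric. It remains to choose $\chi$ with $\int\chi^2\leq\varepsilon^2/4$.
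\end{proof}

\subsection{Energy estimates}

\begin{prop}\label{energy}
Let $0<\eta<\Area(Y,\gamma)$.
\begin{enumerate}
\item There is a metric on $Y$ such that, for all sufficiently small $\p$, every irreducible critical point $a$ joined to $\theta$ by a downward gradient line satisfies $\cs_\p(a)>\eta$.
\item Suppose that $Y=Y_1$, and let $W$ be as in Theorem~\ref{main}\textup{(1)}. There is a metric on $W$ such that, for all sufficiently small perturbations,
\[
\cs_{\p_1}(a)-\cs_{\p_2}(b)>\eta
\]
whenever $a$ is irreducible and $M(a,W,b)\neq\emptyset$. Here $b=\theta$ is allowed.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\eta'$ with $\eta<\eta'<\Area(Y,\gamma)$. The lower semicontinuous function $w$ is an increasing limit of continuous functions. Hence there are a continuous function $u<w$ and a number $\delta\in(0,\tau/2)$ with
\[
\frac1{2\pi^2}\int_\delta^{\tau-\delta}(u(t)-\delta)\,dt>\eta' .
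\]
Fix $k$ as in Lemma~\ref{gradient}, use the metric $g_k$, and write $f=f_k$ and $I=I_k$.

With our norm, the derivative of $\cs$ at $B$ is $b\mapsto-\frac1{2\pi^2}\langle*F(B),b\rangle$. A perturbed instanton on the cylinder, in temporal gauge, is therefore a path $B(t)$ with
\[
\dot B=*F(B)+V(B),\qquad \frac d{dt}\cs_\p(B)=-\frac1{2\pi^2}\|\dot B\|^2,
\]
where $V$ is the perturbing term. Take $\p$ so small that $I^{1/2}\|V\|\leq\delta$ everywhere, and that $f(a)\geq\tau-\delta$ for every irreducible critical point $a$. The second condition can be met because $f\geq\tau$ on non-trivial flat connections.

Lemma~\ref{gradient} and \eqref{Lip} give
\[
\|\dot B\|\geq I^{-1/2}\big(u(f(B))-\delta\big),\qquad
\|\dot B\|\geq I^{1/2}\Big|\frac d{dt}f(B)\Big|
\]
for almost every $t$. Consequently,
\[
-\frac d{dt}\cs_\p(B)\geq\frac1{2\pi^2}\max\{u(f(B))-\delta,0\}\,\Big|\frac d{dt}f(B)\Big|.
\]
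Suppose that a gradient line starts at an irreducible critical point $a$ and reaches a connection $B$ with $f(B)\leq\delta$. Then $f$ takes every value in $(\delta,\tau-\delta)$ along the way, and integration gives
\begin{equation}\label{drop}
\cs_\p(a)-\cs_\p(B)>\eta' .
\end{equation}
Since $f(\theta)=0$, this proves (1).

For (2), take the metric of Lemma~\ref{handle} with $\varepsilon=\delta/8$. Suppose that $A\in M(a,W,b)$ and $\cs_{\p_1}(a)-\cs_{\p_2}(b)\leq\eta$. Let $B_j$ be the restriction of $A$ to $Y_j\subset\partial W$. The functionals decrease along both ends, so the Chern-Weil formula gives
\begin{equation}\label{CW}
\eta\geq\cs_{\p_1}(B_1)-\cs_{\p_2}(B_2)=\frac1{4\pi^2}\|F(A)\|^2_{L^2(W)}+o(1).
\end{equation}
The error term consists of the differences $\cs_{\p_j}-\cs$ and a multiple of $\|F^+(A)\|^2_{L^2(W)}$. It tends to zero with the perturbations, uniformly in $A$.

Since $\eta<\Area(Y,\gamma)\leq1/2$, we have $\|F(A)\|_{L^2(W)}\leq8$ for small perturbations. Hence $f(B_1)\leq\delta$. Now \eqref{drop} and the equality in \eqref{CW} give
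\[
\cs_{\p_1}(a)-\cs_{\p_2}(b)>\eta'+o(1).
\]
For small perturbations the right-hand side exceeds $\eta$, a contradiction.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(1)} and \textup{(2)}]
We may assume that the area is positive, since otherwise (1) is \eqref{old} and (2) is trivial. By Proposition~\ref{energy}(1), $\psi=0$ is a primitive on $[s,r]$ whenever $r\leq\eta$. Together with \eqref{left}, this proves (2).

For (1), we first arrange $b_1(W)=0$ by surgery on loops representing a basis of $H_1(W;\q)$. The loops can be chosen disjoint from the disks, and $W$ remains negative definite. Fix $\eta\in(0,\alpha)$ and a metric as in Proposition~\ref{energy}(2).

Suppose first that $s\in[-\infty,0)$ is not a critical value for $Y_2$, and take a non-critical value $r\in(0,r_s(Y_2))$. Let $s'\leq\min\{s+\eta,0\}$ and $r'\in(0,r+\eta]$ be non-critical for $Y_1$. For sufficiently small perturbations there is a primitive $\psi_2$ for $Y_2$ on $[s,r]$. Set
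\[
\psi_1:=|H_1(W;\z)|^{-1}(\psi_2\circ CW-n_W).
\]
We check \eqref{primitive} using Proposition~\ref{energy}(2). If $\cs_{\p_1}(b)<s'$, then $n_W(b)=0$, and $CW(b)$ involves only generators below the level $s$. Hence $\psi_1(b)=0$. If $\cs_{\p_1}(a)<r'$, then $CW(a)$ involves only generators below the level $r$, so that
\[
\theta_{Y_2}(CW(a))=\psi_2(\partial\,CW(a))=\psi_2(CW(\partial a)).
\]
By \eqref{identity}, $\theta_{Y_1}(a)=\psi_1(\partial a)$. Thus $\psi_1$ is a primitive on $[s',r']$. Letting $r$ and $r'$ increase, we obtain
\begin{equation}\label{almost}
r_{s'}(Y_1)\geq r_s(Y_2)+\eta .
\end{equation}

For $s=-\infty$, the result follows by letting $\eta\to\alpha$. For arbitrary $s\in(-\infty,0]$, use \eqref{left} to choose a non-critical $s'<\min\{s+\alpha,0\}$ with $r_{s'}(Y_1)=r_{\min\{s+\alpha,0\}}(Y_1)$. By \eqref{left} again, we can lower $s$ slightly to a non-critical value without changing $r_s(Y_2)$ or violating $s'<s+\alpha$. Then \eqref{almost} holds for all $\eta$ sufficiently close to $\alpha$, which completes the proof.
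\end{proof}

\begin{proof}[Proof of Corollary~\ref{strict}]
Choose a link $\gamma$ whose components normally generate $\pi_1(Y_1)$. It bounds generically immersed disks in $W$. Blowing up all the double points gives disjoint embedded disks in a negative definite cobordism. With the induced framing we have $\tau>0$, so Theorem~\ref{main}(1) applies with $\alpha>0$. In particular, $s_\infty(Y_1)\geq\min\{s_\infty(Y_2)+\alpha,0\}$.
\end{proof}

\subsection{Optimality of the constant}

\begin{prop}\label{optimal}
Let $Y=-\Sigma(2,3,6k-1)$ and $P=3(6k-1)$. Let $\gamma$ be the singular fiber of order $2$, with framing $+1$. Then
\[
\Area(Y,\gamma)\geq\frac1{8(P+4)}\qquad\text{and}\qquad r_s(Y)=\frac1{8P}.
\]
\end{prop}

\begin{proof}
The equality is (P3). The exterior $E$ is Seifert fibered over a disk with cone points of orders $3$ and $6k-1$. Its fundamental group is generated by the regular fiber $\zeta$, which is central, and two elements $x_1,x_2$ such that $x_1^3$ and $x_2^{6k-1}$ are powers of $\zeta$. The meridian $\mu$ equals $(x_1x_2)^{\pm2}$ times a power of $\zeta$. A regular fiber has linking number $\pm P$ with $\gamma$, so $\zeta=\mu^j\lambda^{\pm2}$ with $|j|\leq P+2$, where $\lambda$ is the framing curve.

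Let $\rho$ be a representation of $\pi_1(E)$. If $\rho$ is abelian, then it kills the Seifert longitude, and $m(\rho)=\ell(\rho)$. Otherwise $\rho(\zeta)=\pm1$. If $\rho(\zeta)=-1$, then
\[
\pi\leq(P+2)\,m(\rho)+2\,\ell(\rho).
\]
If $\rho(\zeta)=1$, then $t_1=|\rho(x_1)|$ and $t_2=|\rho(x_2)|$ are non-zero multiples of $2\pi/3$ and $2\pi/(6k-1)$ respectively. The spherical triangle inequalities give
\[
|t_1-t_2|\leq|\rho(x_1x_2)|\leq\min\{t_1+t_2,\ 2\pi-t_1-t_2\}.
\]
Both bounds are multiples of $2\pi/P$ in $(0,\pi]$, and $P$ is odd. Hence $|\rho(x_1x_2)|$ lies in $[2\pi/P,\pi-\pi/P]$, and $m(\rho)\geq2\pi/P$.

It follows that $\tau\geq\pi/2$ and that $w(t)\geq\min\{t,(\pi-2t)/(P+2)\}$ on $[0,\pi/2]$. The graph of this function bounds a triangle with base $\pi/2$ and height $\pi/(P+4)$, which gives the inequality.
\end{proof}

The trace of $(+1)$-surgery along $\gamma$, with its orientation reversed, satisfies the hypothesis of Theorem~\ref{main}(1) with $Y_1=Y$. Since $r_s(Y_2)>0$ and $P/(P+4)\to1$ as $k\to\infty$, the constant $1/2\pi^2$ cannot be increased in either (1) or (2).

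\section{An upper bound for $r_s$}\label{sec:upper}

In this section, $g$ is a metric as in Theorem~\ref{main}(3), and all constants are universal. Note that $\vol(Y,g)$ has a universal positive lower bound.

\begin{lem}\label{gauge}
There is a constant $M$ such that every flat $\SU(2)$-connection on $Y$ is gauge equivalent to a connection $B$ with $\sup|B|\leq M$.
\end{lem}

\begin{proof}
A unit section of the associated flat $\mathbb C^2$-bundle determines an $\SU(2)$-frame. It therefore suffices to find a section $\sigma$ with $|\nabla\sigma|$ bounded above and $|\sigma|$ bounded below by positive universal constants.

Cover $Y$ by balls of radius $1/4$ whose centers are $1/4$-separated. The concentric balls of radius $1/2$ are embedded, and they can be divided into a bounded number of families, each consisting of disjoint balls. We construct sections $\sigma_j$ with $|\nabla\sigma_j|\leq M_j$ on $Y$ and $|\sigma_j|\geq c_j>0$ on the small balls of the first $j$ families, starting with $\sigma_0=0$ and $c_0=1$.

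On a ball of the next family, a parallel frame turns $\sigma_j$ into an $M_j$-Lipschitz map from a 3-ball to $\R^4$. For $c\leq1$, the $c$-neighborhood of its image has volume at most a constant times $(1+M_j)^4c$. Hence, for a universal $c_{j+1}\leq c_j/2$, there is a vector $v$ with $|v|\leq c_j/2$ whose distance from the image is at least $c_{j+1}$. Subtract $\beta v$ from $\sigma_j$, where $\beta$ is a cut-off function with bounded gradient which is supported in the large ball and equals $1$ on the small ball. Doing this for each ball of the family gives $\sigma_{j+1}$. The process ends after a bounded number of steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(3)}]
Let $\p$ be sufficiently small. By Lemma~\ref{gauge} and the $C^0$-convergence of critical points, each irreducible critical point is gauge equivalent to a connection $a$ with $\sup|a|\leq M+1$. Its curvature is small in $L^2$, so substituting $da=F(a)-a\wedge a$ shows that $|\cs_\p(a)|$ is at most a constant times $\vol(Y,g)$.

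Up to sign and a bounded additive constant, $\ind(a)$ is the spectral flow from the extended Hessian $H_\theta$ at $\theta$ to the perturbed extended Hessian at $a$. These operators act on $(\Omega^0\oplus\Omega^1)\otimes\su$, and their difference has $L^2$-operator norm at most a constant $M'$. The absolute value of the spectral flow is therefore at most the number of eigenvalues of $H_\theta$ in $[-M',M']$. This number is at most
\[
e^{M'^2}\Tr e^{-H_\theta^2}.
\]
The operator $H_\theta^2$ is the Hodge Laplacian. By the Bochner formula, Kato's inequality and the usual bound for the scalar heat kernel under our assumptions on $g$, the trace is at most a constant times $\vol(Y,g)$.

The quantity $8\cs_\p-\ind$ is invariant under all gauge transformations. It follows that every generator of $CI_1(Y)$ satisfies $\cs_\p\leq C_0\vol(Y,g)$ for a universal $C_0$. If $r_s(Y)>C_0\vol(Y,g)$, then the second condition in \eqref{primitive} can be satisfied for all generators at once, and so $r_s(Y)=\infty$.
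\end{proof}

\section{Applications}\label{sec:app}

\subsection{Large values of $r_s$}

In this subsection, when a representation is fixed, we denote a loop and its image by the same letter. For $g,g'\in\SU(2)$,
\begin{equation}\label{commutator}
|[g,g']|\leq2|g|,\qquad |[g,g']|\leq2|g|\,|g'|.
\end{equation}
The first inequality follows from subadditivity. For the second, note that conjugation by $g'$ rotates the conjugacy class of $g$, a sphere of radius $\sin|g|$, through the angle $2|g'|$.

Let $x,y,z$ be meridians of the Borromean rings, and let $l_x,l_y,l_z$ be the corresponding longitudes. By the Wirtinger presentation, each longitude is a commutator of conjugates of the other two meridians or their inverses.

Given a knot $J$ with meridian $\mu_J$ and Seifert longitude $\lambda_J$, glue its exterior to the first boundary torus so that $\mu_J=l_x$ and $\lambda_J=x$. Fill the third boundary torus along $zl_z^k$. The result is the exterior of a knot $\Wh_k(J)\subset S^3$, with meridian $y$ and longitude $l_y$. It is the unknot if $J$ is the unknot. The knots $\Wh_{\pm1}(J)$ are the two untwisted Whitehead doubles, and we let $e\in\{\pm1\}$ be the sign with $\Wh=\Wh_e$.

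We call a knot a \emph{second double} if it has the form $\Wh_k(\Wh_{k'}(K))$ with $|k|,|k'|\leq2$.

\begin{lem}\label{inert}
If $J$ is a second double, then every representation of its knot group with $|\mu_J|\leq1/16$ satisfies $\lambda_J=1$.
\end{lem}

\begin{proof}
In a representation of the group of any knot $\Wh_k(K)$ with $|k|\leq2$, we have $|z|\leq2|l_z|$. Hence \eqref{commutator} gives
\[
|l_y|\leq2|z|\leq8|y|,\qquad |l_x|\leq2|y|\,|z|\leq8|x|\,|y|^2 .
\]
Write $J=\Wh_k(J')$ with $J'=\Wh_{k'}(K)$. Applying the second inequality to $J$ and the first to $J'$, we get
\[
|\mu_{J'}|\leq8|\lambda_{J'}|\,|\mu_J|^2\leq64|\mu_{J'}|\,|\mu_J|^2\leq\tfrac14|\mu_{J'}|.
\]
Thus $\mu_{J'}=1$, and so $\lambda_{J'}=1$. Since $\lambda_J$ is a commutator with one entry conjugate to $\lambda_{J'}^{\pm1}$, it is trivial.
\end{proof}

Put $c:=2^{-17}$.

\begin{prop}\label{step}
Let $J$ be a second double, let $p\geq0$, and set $Y=S^3_1(\Wh^{p+1}(J))$. There is a knot $\gamma\subset Y$, with framing $+1$, such that:
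\begin{enumerate}
\item surgery along $\gamma$ gives $Y'=S^3_1(\Wh^p(\Wh_k(J)))$ for some $k$ with $|k|\leq2$;
\item $\gamma$ normally generates $\pi_1(Y)$;
\item $\Area(Y,\gamma)\geq c$, and hence $r_0(Y)\geq r_0(Y')+c$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the Borromean piece of $Y$ adjacent to the exterior of $J$, and let $\gamma$ be the core of the solid torus filling its third boundary torus. The meridian of $\gamma$ is $\mu=zl_z^e$, and its Seifert longitude is $l_z$. Up to orientation, the curve giving the framing $+1$ is $\lambda=zl_z^k$ for one of the two values $k=e\pm1$. This proves (1).

Observe that $x$ normally generates $\pi_1(Y)$. Indeed, removing the exterior of $J$ and filling along $x$ replaces $J$ by the unknot, and so produces $S^3$. Thus killing $x$ kills the fundamental group of the rest of $Y$. In particular it kills $\mu_J$, and therefore the knot group of $J$. Now killing $\gamma$ kills successively $l_z$, $z$, $l_x=\mu_J$ and $x=\lambda_J$. This proves (2).

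For (3), take any representation of the exterior of $\gamma$. Since $l_z=(\lambda\mu^{-1})^{\pm1}$, we have $|z|\leq2|\mu|+|\lambda|$. Suppose that $2|\mu|+|\lambda|\leq1/32$. Then
\[
|\mu_J|=|l_x|\leq2|z|\leq1/16 .
\]
Lemma~\ref{inert} gives $x=1$. Hence $l_z=1$ and $\lambda=\mu$. If in addition $\mu=1$, the representation factors through $\pi_1(Y)$ and kills $x$, so it is trivial. We conclude that
\[
\tau\geq\frac1{32},\qquad w(t)\geq\min\Big\{t,\ \frac12\Big(\frac1{32}-t\Big)\Big\}\quad\text{for }0\leq t\leq\frac1{32}.
\]
Therefore
\[
\Area(Y,\gamma)\geq\frac1{2\pi^2}\cdot\frac1{6\cdot32^2}>c .
\]
The last assertion follows from Theorem~\ref{main}(1), applied to the trace of the surgery with its orientation reversed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Start with $J=\Wh^2(K)$ and apply Proposition~\ref{step} repeatedly. This is possible because $\Wh_k(J)$ is again a second double. We obtain manifolds $V_0,\dots,V_{n-2}$, all of them $(+1)$-surgeries on knots in $S^3$, with $V_{n-2}=S^3_1(\Wh^n(K))$ and
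\begin{equation}\label{chain}
r_0(V_{p+1})\geq r_0(V_p)+c .
\end{equation}
Since $r_s\geq r_0$, the lower bound follows.

By Rudolph \cite{Ru93}, the knots $\Wh^n(T)$ are quasipositive and not slice. Baldwin and Sivek proved that $(+1)$-surgery on any such knot has negative Fr{\o}yshov invariant; see \cite[Theorem 1.4, Corollary 1.5]{BS22} and their proofs. By (P2), the manifold $Y_n=S^3_1(\Wh^n(T))$ has $r_s(Y_n)<\infty$.

The manifold $Y_n$ is the union of a solid torus, $n$ copies of the Whitehead link exterior, and the exterior of $T$. Fix metrics on these three pieces which are products near the boundary and match under the gluing maps. After a rescaling independent of $n$, the resulting metric satisfies the hypothesis of Theorem~\ref{main}(3), and its volume grows linearly with $n$. This gives the upper bound.
\end{proof}

The finite numbers $r_s(Y_n)$ and the volumes of these metrics both grow linearly with $n$. Thus (3) is optimal in the stated sense, and the proof of Theorem~\ref{main} is complete.

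\subsection{Subquotients of the filtration}

The next lemma inserts infinitely many values of $r_0$ between those of two manifolds related by a single surgery.

\begin{lem}\label{interpolation}
Suppose that $r_0(Y)<\infty$ and $r_0(-Y)=\infty$. Let $Y'$ be obtained by $(+1)$-surgery along a knot $\gamma$ which normally generates $\pi_1(Y)$. Then there are homology $3$-spheres $Z_0=Y,Z_1,Z_2,\dots$ such that, for all $j$,
\[
r_0(Z_j)>r_0(Z_{j+1})\geq r_0(Y')\qquad\text{and}\qquad r_0(-Z_j)=\infty .
\]
\end{lem}

\begin{proof}
Let $W$ be the trace of the surgery, oriented so that it is negative definite and $\partial W=Y\amalg-Y'$. The group $\pi_1(Y)$ is perfect and is generated by conjugates of $\gamma$. Hence the class of $\gamma$ is a product of conjugates of $\gamma^{\pm1}$ with exponent sum zero.

Take parallel copies of the framed knot $\gamma$, one for each factor, and join them by bands along the conjugating paths. This produces a knot $\kappa$ freely homotopic to $\gamma$. Parallel copies of the core of the 2-handle, together with the bands pushed into a collar, form an embedded disk in $W$ bounded by $\kappa$. This disk is zero in $H_2(W,Y)$, so it induces the Seifert framing.

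Let $Z_j$ be the result of $1/j$-surgery along $\kappa$. Equivalently, $Z_j$ is the result of $(+1)$-surgery along $j$ copies of $\kappa$, parallel with respect to the Seifert framing. Attaching these $j$ handles to $W$ gives a 4-manifold with $b^+=j$ and boundary $Z_j\amalg-Y'$. Their cores, capped off by parallel copies of the disk, are $j$ disjoint spheres of square $+1$. Blowing them down leaves a negative definite cobordism, and so $r_0(Z_j)\geq r_0(Y')$.

The trace of the surgery from $Z_j$ to $Z_{j+1}$ is positive definite. Its fundamental group is obtained from $\pi_1(Y\setminus\kappa)$ by killing the meridian and the longitude. Since $\kappa$ normally generates $\pi_1(Y)$, this group is trivial. After reversing the orientation, \eqref{old} gives $r_0(-Z_{j+1})\geq r_0(-Z_j)$, and Corollary~\ref{strict} gives $r_0(Z_{j+1})<r_0(Z_j)$ when $r_0(Z_j)$ is finite. The lemma follows by induction.
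\end{proof}

\begin{proof}[Proof of Theorem~\ref{subquotient}]
Consider a sequence $\{Z_j\}$ given by Lemma~\ref{interpolation}, and suppose that $r_0(Z_j)\in[r,r')$ for all $j\geq j_0$. Then these $Z_j$ lie in $\Theta^3_{\z,r}$. By (P4), no non-trivial linear combination of them lies in $\Theta^3_{\z,r'}$. It therefore suffices to find such a sequence in each case.

Suppose first that $1/r-1/r'\geq288$. The numbers $24(6k-1)$ with $k\geq1$ start at $120$ and increase in steps of $144$. Hence there is a $k\geq1$ with
\[
\frac1{r'}<24(6k-1)<24(6k+5)\leq\frac1r .
\]
The longitude of $T$ normally generates the fundamental group of $Y=S^3_{1/k}(T)$, and $(+1)$-surgery along it gives $Y'=S^3_{1/(k+1)}(T)$. By (P1) and (P3), Lemma~\ref{interpolation} provides the required sequence.

In particular, this covers the case where $r\leq1/576$ and $r'\geq2r$. For $r>1/576$, put $n=\lceil r/c\rceil+3$, and consider the manifolds $V_p$ from the proof of Theorem~\ref{growth} with $K=T$. Then
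\[
r\leq c(n-3)\leq r_0(V_{n-3})<r_0(V_{n-2})\leq C_1n<C_1(c^{-1}+2304)\,r .
\]
By (P1) and Proposition~\ref{step}, Lemma~\ref{interpolation} applies to $Y=V_{n-2}$ and $Y'=V_{n-3}$. This proves the first assertion with $C=\max\{2,C_1(c^{-1}+2304)\}$.

For the last assertion, we may assume that $\varepsilon\leq c$. Take any $n\geq4$, and apply Lemma~\ref{interpolation} to each pair $(V_{p+1},V_p)$ with $0\leq p\leq n-3$. The resulting values of $r_0$ decrease to a limit $t_p$ with
\[
r_0(V_p)\leq t_p<r_0(V_{p+1}).
\]
If $r\in(t_p-\varepsilon,t_p)$, then all but finitely many of these values lie in $[r,r+\varepsilon)$. By \eqref{chain}, the intervals $(t_p-\varepsilon,t_p)$ with $p$ odd are disjoint and contained in $(0,C_1n)$. Their total length is at least $\varepsilon(n-3)/2$. Since $n$ is arbitrary, the set of suitable $r$ contains an open set of lower density at least $\varepsilon/(2C_1)$.
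\end{proof}

\subsection{Definite boundings}

We use the following theorem of Daemi, restated by means of \cite[Theorem 1.2]{NST}.

\begin{thm}[{\cite[Theorem 5]{D20}}]\label{Daemi}
Suppose that $Y$ bounds a positive definite $4$-manifold with intersection form $\langle1\rangle^k\oplus L$, where $L\neq0$ has minimal norm $m\geq2$. Then $r_{-\infty}(Y)\leq m/4$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{diagonal}]
The trace of the surgery is positive definite, and we saw in the proof of Theorem~\ref{growth} that $h(Y)<0$. By (P1) and (P2), $Y$ bounds no negative definite 4-manifold.

Suppose that $Y$ bounds a positive definite 4-manifold with form $\langle1\rangle^k\oplus L$ as in Theorem~\ref{Daemi}. The knot $\Wh^n(T)$ has genus one, so the Heegaard Floer correction term satisfies $d(-Y)\leq2$ \cite{Ra04}. By \cite[Theorem 9.6]{OS03}, every characteristic vector of $L$ has norm at least $\operatorname{rank}L-8$. Elkies \cite{El95} classified the unimodular lattices with this property and no vectors of norm $1$, and all of them have minimal norm at most $3$. Hence $r_{-\infty}(Y)\leq3/4$. For $n\geq2^{17}$, this contradicts Theorem~\ref{growth}.
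\end{proof}

\end{document}
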